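\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\step}[2]{\medskip\noindent(#1)\,$\Rightarrow$\,(#2):}

\begin{document}

\title[The integral Atiyah--Bredon sequence]
  {The integral Atiyah--Bredon sequence\\ by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz and Puppe showed that the integral Atiyah--Bredon sequence of a finite
  $T$-CW~complex with connected isotropy groups, $T$ a torus, is exact precisely
  when every cohomology class has an equivariant lift. We give a short proof of
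  their theorem in its full form. It uses no extension of the coefficient ring,
  no localisation, no dimension theory and no Eilenberg--Moore spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, $X$ is a finite $T$-CW~complex for the torus $T=(S^1)^n$, and
cohomology is singular cohomology over~$\Z$. We write $X_T=(ET\times X)/T$ for the
Borel construction and $\iota\colon X\to X_T$ for the inclusion of a fibre
of~$X_T\to BT$. The polynomial ring $A=H^*(BT)$ acts on $H_T^*(X)=H^*(X_T)$, and
also on $\Z=A/A^{>0}$. The orbits of dimension at most~$i$ form a
subcomplex~$X_i$, the equivariant $i$-skeleton, so that
$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$.

Restriction to~$X_0$ and the connecting maps of the triples
$(X_{i+1},X_i,X_{i-1})$ make up the \emph{Atiyah--Bredon sequence}
\begin{equation}\label{AB}
  0\to H_T^*(X)\to H_T^*(X_0)\to H_T^{*+1}(X_1,X_0)\to\cdots
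   \to H_T^{*+n}(X_n,X_{n-1})\to 0.
\end{equation}
Our aim is a simpler proof of the following result.

\begin{theorem}[Franz--Puppe {\cite[Theorem~1.1]{FP07}}]\label{main}
  Consider these statements about~$X$.
  \begin{enumerate}
  \item[(i)] The map $\iota^*\colon H_T^*(X)\to H^*(X)$ is onto.
  \item[(i$'$)] It induces an isomorphism $H_T^*(X)\otimes_A\Z\to H^*(X)$.
  \item[(ii)] One has $E_2=E_\infty$ in the Serre spectral sequence of $X_T\to BT$.
  \item[(iii)] $\Tor^A_j(H_T^*(X),\Z)=0$ for every $j\ge1$.
  \item[(iv)] $\Tor^A_1(H_T^*(X),\Z)=0$.
  \item[(v)] The sequence~\eqref{AB} is exact.
  \end{enumerate}
  The first five are equivalent, and they follow from~\textup{(v)}.
  If every isotropy group of~$X$ is connected, then all six are equivalent.
\end{theorem}

The difficult implication is (iv)\,$\Rightarrow$\,(v). We prove it by showing
inductively that
\begin{equation}\label{hypothesis}
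  \Tor^A_{i+1}\bigl(H_T^*(X,X_{i-1}),\Z\bigr)=0.
\end{equation}
This condition prevents a non-zero class from being annihilated by $i+1$ members of
a basis of~$H^2(BT)$, whichever basis one takes. On the other hand, the equivariant
cohomology of each cell outside~$X_i$ is annihilated by $i+1$ members of some
basis. We can therefore treat the cells one at a time, with a new basis for each.

\medskip

The sequence~\eqref{AB} and the plan of an induction over the
modules~$H_T^*(X,X_{i-1})$ go back to Atiyah~\cite[Lecture~7]{At} and
Bredon~\cite{Br}. In Atiyah's method these modules are shown to be
Cohen--Macaulay. Franz and Puppe~\cite{FP11} carried this out over~$\Z$ when
$H_T^*(X)$ is free or Cohen--Macaulay over~$A$. Over fields, Allday, Franz and
Puppe~\cite{AFP14,AFP21} characterised partial exactness of~\eqref{AB} in terms of
syzygies; see~\cite{Fr} for a survey. These results do not contain
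Theorem~\ref{main}, because (iv) implies freeness neither integrally nor modulo a
prime (Example~\ref{not-free}).

The only earlier proof of the full theorem that we know of is the one
in~\cite{FP07}, which builds on ideas of
Barthel--Brasselet--Fieseler--Kaup~\cite{BBFK}. Its induction hypothesis is the
vanishing of~$\Tor_1$ over a polynomial subalgebra that is in general position to
all isotropy groups at once. Such subalgebras need not exist over~$\Z$. That proof
therefore constructs a larger ground ring, and then establishes a localisation
theorem, a finiteness lemma and several change-of-rings statements for the
subalgebras. With the hypothesis~\eqref{hypothesis} all of this is replaced by
Lemmas~\ref{rigid} and~\ref{injective} below. In addition, the Gysin sequence takes
the place of the Eilenberg--Moore theorem, and (iv)\,$\Rightarrow$\,(iii) needs no
separate argument.

The tools themselves are classical. Lemma~\ref{rigid} is a graded form of the
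Nakayama argument for Koszul homology due to Auslander and Buchsbaum~\cite{AB}; for
its case~$j=1$ in the present setting see \cite[Lemma~2.2]{FP07}
and~\cite[Section~4]{LMM}. The dimension shifting is akin to that in the
acyclicity lemma of Peskine and Szpiro~\cite{PS}. From~\cite{FP07} we retain the
easy steps, namely Lemmas~\ref{induced}, \ref{strata} and~\ref{splice}, the
implications (i)\,$\Rightarrow$\,(ii)\,$\Rightarrow$\,(iii) and, in essence,
(v)\,$\Rightarrow$\,(iv). All of them are proved here.

\section{A little homological algebra}

\noindent
All $A$-modules are graded and bounded below, and we suppress degree shifts. Let
$(t_1,\dots,t_n)$ be \emph{any} basis of~$H^2(BT)$, so that $A=\Z[t_1,\dots,t_n]$.
For $0\le r\le n$ let $I_r\subset A$ be the ideal generated by $t_1,\dots,t_r$.
The Koszul complex on these elements is a free resolution of~$A/I_r$ of length~$r$,
and its top differential is $a\mapsto(\pm t_1a,\dots,\pm t_ra)$. For an
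$A$-module~$M$ it follows that each $\Tor^A_j(M,A/I_r)$ is bounded below and that
\begin{equation}\label{top}
  \Tor^A_r(M,A/I_r)=\{\,m\in M : t_1m=\dots=t_rm=0\,\}.
\end{equation}

\begin{lemma}\label{rigid}
  Let $M$ be an $A$-module, and let $1\le r\le n$.
  \begin{enumerate}
  \item If $\Tor^A_r(M,\Z)=0$, then no non-zero element of~$M$ is annihilated by
    all of $t_1,\dots,t_r$.
  \item If $\Tor^A_1(M,\Z)=0$, then multiplication by~$t_r$ is injective
    on~$M/I_{r-1}M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $1\le s\le n$ the short exact sequence
  \begin{equation}\label{one-variable}
    0\longrightarrow A/I_{s-1}\xrightarrow{\;t_s\;}A/I_{s-1}
     \longrightarrow A/I_s\longrightarrow 0
  \end{equation}
  yields an exact sequence
  \[
    \Tor^A_j(M,A/I_{s-1})\xrightarrow{\;t_s\;}\Tor^A_j(M,A/I_{s-1})
      \longrightarrow\Tor^A_j(M,A/I_s).
  \]
  If the last term is zero, then the first map is onto. Since it raises degrees,
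  this forces $\Tor^A_j(M,A/I_{s-1})=0$. Descending from $A/I_n=\Z$, we see that
  $\Tor^A_j(M,\Z)=0$ implies $\Tor^A_j(M,A/I_r)=0$. For~$j=r$ this gives~(1),
  by~\eqref{top}. For~$j=1$ it shows that \eqref{one-variable} with~$s=r$ stays
  exact when tensored with~$M$, which is~(2).
\end{proof}

\begin{lemma}\label{induced}
  Let $N$ be a module over $A'=\Z[t_1,\dots,t_r]$, where $0\le r\le n$. Then
  $\Tor^A_j(A\otimes_{A'}N,\Z)=0$ for~$j>r$.
\end{lemma}

\begin{proof}
  As $A$ is free over~$A'$, this group equals $\Tor^{A'}_j(N,\Z)$, which can be
  computed from a Koszul resolution of length~$r$.
\end{proof}

\section{The equivariant skeletons}

\noindent
We put $X_{n+1}=X$ and abbreviate
\[
  M_i=H_T^*(X,X_{i-1}),\qquad C_i=H_T^*(X_i,X_{i-1}).
\]
Thus $M_0=H_T^*(X)$ and $M_{n+1}=C_{n+1}=0$. Let $\alpha_i\colon M_i\to C_i$ be the
restriction map. For $0\le i\le n$ the triple $(X,X_i,X_{i-1})$ has the long exact
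sequence
\begin{equation}\label{triple}
  \cdots\longrightarrow M_{i+1}\longrightarrow M_i
  \xrightarrow{\;\alpha_i\;}C_i\xrightarrow{\;\delta_i\;}M_{i+1}
  \longrightarrow M_i\longrightarrow\cdots.
\end{equation}

Any subtorus $K\subset T$ of codimension~$r$ is a direct factor, $T=L\times K$.
Hence there is a basis $(t_1,\dots,t_n)$ of~$H^2(BT)$ such that
$H^*(BL)=\Z[t_1,\dots,t_r]$ and such that $t_1,\dots,t_r$ restrict to zero
in~$H^*(BK)$. We call such a basis \emph{adapted} to~$K$.

\begin{lemma}\label{strata}
  One has $\Tor^A_j(C_i,\Z)=0$ for~$j>i$, whatever the isotropy groups are.
\end{lemma}

\begin{proof}
  A cell of~$X_i$ outside~$X_{i-1}$ is fixed by exactly one subtorus~$K$ of
  codimension~$i$, the identity component of its isotropy group. So $X_i$ is the
  union of~$X_{i-1}$ and finitely many subcomplexes~$X^K$, any two of which meet
  inside~$X_{i-1}$. By excision, $C_i$ is the direct sum of the modules
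  $H_T^*(X^K,X_{i-1}^K)$. Write $T=L\times K$. Since $K$ acts trivially on~$X^K$,
  we have $(X^K)_T=(X^K)_L\times BK$, and the K\"unneth theorem gives
  \[
    H_T^*(X^K,X_{i-1}^K)=H_L^*(X^K,X_{i-1}^K)\otimes_\Z H^*(BK)
      =A\otimes_{H^*(BL)}H_L^*(X^K,X_{i-1}^K).
  \]
  Now apply Lemma~\ref{induced} with~$r=i$ and a basis adapted to~$K$.
\end{proof}

The next lemma is the only place where connectedness of the isotropy groups enters.

\begin{lemma}\label{injective}
  Let all isotropy groups be connected, and let $0\le i\le n$.
  If $\Tor^A_{i+1}(M_i,\Z)=0$, then $\alpha_i$ is injective.
\end{lemma}

\begin{proof}
  We show that the natural map $\varphi_Y\colon H_T^*(X,Y)\to M_i$ is zero for
  every $T$-subcomplex $Y\supset X_i$. By~\eqref{triple}, the case $Y=X_i$ is the
  assertion.

  We use induction on the number of cells outside~$Y$, the case $Y=X$ being
  trivial. Otherwise take a cell $T/K\times D^d$ outside~$Y$ with $d$ minimal.
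  Adding it to~$Y$ gives a subcomplex~$Y'$ and an exact sequence of $A$-modules
  \[
    H_T^*(X,Y')\longrightarrow H_T^*(X,Y)\longrightarrow H_T^*(Y',Y)=H^{*-d}(BK).
  \]
  By induction $\varphi_{Y'}=0$, so $\varphi_Y$ vanishes on the image of the first
  map. Hence $\im\varphi_Y$ is a subquotient of~$H^*(BK)$. The group~$K$ is
  connected and the cell lies outside~$X_i$, so $K$ is a subtorus of codimension at
  least~$i+1$. In a basis adapted to~$K$, the elements $t_1,\dots,t_{i+1}$
  therefore annihilate $H^*(BK)$, and with it $\im\varphi_Y\subset M_i$.
  Lemma~\ref{rigid}\,(1) gives $\im\varphi_Y=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\noindent
The implications (i$'$)\,$\Rightarrow$\,(i) and (iii)\,$\Rightarrow$\,(iv) are
trivial. We first complete them to a cycle through the first five conditions, and
then compare (iv) with~(v).

\step{i}{ii}
The page $E_2=A\otimes_\Z H^*(X)$ is generated over~$A$ by the
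column~$E_2^{0,*}$. Since the edge homomorphism~$\iota^*$ is onto, this column
consists of permanent cycles. The differentials are $A$-linear, so they vanish one
after the other.

\step{ii}{iii}
Let $F^p$ denote the Serre filtration, and put
$G_q=\bigoplus_m F^{m-q}H_T^m(X)$. Multiplication by an element of~$H^2(BT)$ raises
both the degree and the filtration by~$2$. Hence the~$G_q$ form an increasing chain
of $A$-submodules, with
\[
  G_{-1}=0,\qquad G_q/G_{q-1}=E_\infty^{*,q}=A\otimes_\Z H^q(X).
\]
For large~$q$ we have $H^q(X)=0$, so the chain reaches $H_T^*(X)$ after finitely
many steps. For~$j\ge1$ the functor $\Tor^A_j(-,\Z)$ vanishes on each quotient, by
Lemma~\ref{induced} with~$r=0$. It therefore vanishes on~$H_T^*(X)$.

\step{iv}{i$'$}
Let $(t_1,\dots,t_n)$ be the basis given by the coordinates of~$T$, and let $P_r$
be the quotient of $ET\times X$ by the subtorus $\{1\}^r\times(S^1)^{n-r}$. Then
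$P_0=X_T$, and $P_r\to P_{r-1}$ is a principal circle bundle whose Euler class is
the image of~$\pm t_r$. We claim that $P_r\to P_0$ induces an isomorphism
$M_0/I_rM_0\to H^*(P_r)$. This is clear for~$r=0$. If it holds for~$r-1$, then
$t_r$ acts injectively on~$H^*(P_{r-1})$ by Lemma~\ref{rigid}\,(2). The Gysin
sequence thus reduces to
\[
  0\longrightarrow H^{*-2}(P_{r-1})\xrightarrow{\;t_r\;}H^*(P_{r-1})
   \longrightarrow H^*(P_r)\longrightarrow 0,
\]
which proves the claim for~$r$. As $P_n=ET\times X\simeq X$, the case $r=n$
is~(i$'$).

\medskip

To deal with condition~(v), we express it in terms of the maps~$\alpha_i$.

\begin{lemma}\label{splice}
  Condition~\textup{(v)} holds if and only if $\alpha_0,\dots,\alpha_n$ are
  injective.
\end{lemma}

\begin{proof}
  The maps in~\eqref{AB} are $\alpha_0\colon M_0\to C_0$ and
  $\alpha_{i+1}\delta_i\colon C_i\to C_{i+1}$ for $0\le i\le n$. Exactness at~$M_0$
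  means that $\alpha_0$ is injective. Suppose that $\alpha_0,\dots,\alpha_i$ are
  injective. Then $\delta_0,\dots,\delta_i$ are onto by~\eqref{triple}. So the map
  entering~$C_i$ has image $\im\alpha_i=\ker\delta_i$, and the cohomology
  of~\eqref{AB} at~$C_i$ is
  \[
    \ker(\alpha_{i+1}\delta_i)/\ker\delta_i\cong\ker\alpha_{i+1}.
  \]
  Since $M_{n+1}=0$, both directions follow by induction on~$i$.
\end{proof}

Whenever $\alpha_i$ is injective, \eqref{triple} becomes a short exact sequence
$0\to M_i\to C_i\to M_{i+1}\to0$. By Lemma~\ref{strata} the groups
$\Tor^A_j(C_i,\Z)$ vanish for $j=i+1$ and $j=i+2$, so that
\begin{equation}\label{shift}
  \Tor^A_{i+1}(M_i,\Z)\cong\Tor^A_{i+2}(M_{i+1},\Z)
  \qquad\text{if $\alpha_i$ is injective.}
\end{equation}

\step{v}{iv}
All $\alpha_i$ are injective by Lemma~\ref{splice}. Hence \eqref{shift} gives
$\Tor^A_1(M_0,\Z)\cong\Tor^A_{n+2}(M_{n+1},\Z)=0$.

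\step{iv}{v}
Let the isotropy groups be connected. Condition~(iv) says that
$\Tor^A_{i+1}(M_i,\Z)=0$ for~$i=0$. If this equation holds for some~$i\le n$, then
$\alpha_i$ is injective by Lemma~\ref{injective}, and the equation holds for~$i+1$
by~\eqref{shift}. Thus all~$\alpha_i$ are injective, and Lemma~\ref{splice}
gives~(v). The theorem is proved. \qed

\begin{remark}
  No special property of~$\Z$ has been used, so the proof is valid for coefficients
  in any commutative ring. Moreover, Lemma~\ref{injective} only requires each
  isotropy group occurring outside~$X_i$ to lie in a subtorus of
  codimension~$i+1$. If this is so for all $i\le i_0$, then (iv) still implies that
  $0\to M_0\to C_0\to\dots\to C_{i_0}$ is exact, which recovers
  \cite[Remark~4.2]{FP07}. Over~$\Q$ no hypothesis on the isotropy groups is
  needed, since $H^*(BK;\Q)$ does not change when $K$ is replaced by its identity
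  component.
\end{remark}

\section{Examples}

\noindent
Two circle actions computed in~\cite[Section~5]{FP07} illustrate the argument; they
play no part in the proof. Here $A=\Z[t]$, and by~\eqref{top} condition~(iv) says
that $t$ acts injectively on~$H_T^*(X)$. The first example shows why one cannot
simply appeal to the results for free modules or for fields.

\begin{example}\label{not-free}
  In \cite[Example~5.2]{FP07} the isotropy groups are connected, and $H_T^*(X)$ is
  the direct sum of~$A$ and a shifted copy of the ideal $J=(2,t)$. This module
  satisfies~(iv) without being free. Since it has no $\Z$-torsion,
  $H_T^*(X;\F_2)$ has the summand~$J/2J$, in which the class of~$2$ is non-zero and
  annihilated by~$t$. So the Atiyah--Bredon sequence is exact over~$\Z$, but not
  over~$\F_2$.
\end{example}

The second shows how Lemma~\ref{injective} fails for disconnected isotropy groups.

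\begin{example}
  Let $X=\mathbb{RP}^2$ be the mapping cone of $T\to T/K$, where $K=\{\pm1\}$
  \cite[Example~5.3]{FP07}. The cone point is the only fixed point, and
  $H_T^*(X)=A\oplus\ker\alpha_0$, where $\ker\alpha_0$ is the part of positive
  degree of $H^*(BK)=\Z[t]/(2t)$. Thus (iv) holds although $\alpha_0$ is not
  injective. The kernel is still annihilated by a linear form, namely~$2t$, but this
  form does not belong to a basis of~$H^2(BT)$, so Lemma~\ref{rigid} does not apply
  to it.
\end{example}

\end{document}
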